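\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Powf}{\mathcal{P}_{\mathsf f}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fmod}[1]{\ulcorner #1\urcorner}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\Refine}{\mathsf{Refine}}

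\title{Explaining Behavioural Inequivalence Generically\\ with Optimal Size and Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A certificate for a behavioural equivalence class of a finite system is a modal formula that holds exactly on that class. For coalgebras with $n$ states and $m$ transitions, Wißmann, Milius and Schröder construct certificates for all classes in quasilinear time and with dag size $\CO(m\log n+n)$, provided that the type functor is zippable. We determine the optimal size, both with and without this hypothesis. For zippable functors we compute, in the same time, a dag with fewer than four nodes per class. Each certificate in it has the least possible modal depth, and it contains a distinguishing formula of least depth for every pair of inequivalent states. For \emph{arbitrary} set functors we obtain the same depth guarantees with dag size $\CO(n\log(2+m/n))$, in time $\CO(\tau\cdot(m+n)\log n)$, where $\tau$ is the cost of applying the functor at one state. This size is optimal for all $n\le m\le n^2$. Finally, we answer an open question of the same authors: in weighted systems, and already in Markov chains of bounded degree, distinguishing formulae need exponential tree size.
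\end{abstract}

\section{Introduction}

When two states of a finite transition system are not bisimilar, a modal formula can serve as the reason. Suppose that $x$ has a loop and a transition to a deadlock, while $y$ has only a loop. Then $\Diamond\neg\Diamond\top$ holds at $x$ and fails at $y$. Such a \emph{distinguishing formula} is useful to the extent that it is small, looks only a few steps ahead, and can be found quickly. The same holds for probabilistic and weighted systems, where the modalities speak about transition weights.

Wißmann, Milius and Schröder~\cite{WMS21,WMS22} treat all these system types at once, as coalgebras for a set functor $F$. For each behavioural equivalence class they compute a \emph{certificate}, a formula that holds exactly on that class. If $F$ is \emph{zippable} and has a refinement interface with factor $p$, their algorithm takes time $\CO((m+n)\log n\cdot p)$ on $n$ states and $m$ transitions. They bound the dag size of the output by $\CO(m\log n+n)$ and its height by $n+1$. This leaves open the optimal size, the optimal depth, and the case of functors that are not zippable, such as the double powerset functor.

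In the present work, we settle these three points. Let $N\le n$ be the number of classes. We call a dag of formulae \emph{depth-optimal} if it contains a certificate of least modal depth for every class, and a distinguishing formula of least modal depth for every pair of inequivalent states.
\begin{enumerate}
\item For zippable functors, we compute a depth-optimal dag with at most $4N-3$ nodes, within the same time bound (Theorems~\ref{thm:zip} and~\ref{thm:ziptime}). The size is optimal up to a constant factor on every input. For labelled transition systems and labelled Markov chains, we obtain depth-optimal dags of size $\CO(N)$ in the customary logics in time $\CO((m+n)\log n)$, whatever the size of the alphabet (Corollary~\ref{cor:domain}).
\item For every set functor, we compute a depth-optimal dag of size $\CO(n\log(2+m/n))$ (Theorem~\ref{thm:general}). The time is quasilinear, up to the cost of applying the functor at one state.
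\item The latter size bound is tight throughout the range $n\le m\le n^2$, even for a single distinguishing formula (Theorem~\ref{thm:daglower}). In particular, linear size is impossible in general.
\end{enumerate}
We also solve the open problem of \cite[Section~6]{WMS21}, which asks whether states of $\R$-weighted systems have certificates of subexponential \emph{tree} size. They do not, for any choice of modalities (Theorem~\ref{thm:tree}).

\paragraph{Related Work}
Cleaveland~\cite{Cleaveland} extracts distinguishing formulae from partition refinement in time $\CO(mn)$. König et al.~\cite{KMS} give a polynomial-time coalgebraic construction under a hypothesis stronger than zippability, and Forster et al.~\cite{Forster} give one for behavioural distances. To our knowledge, the best previous bounds for certificates are those of~\cite{WMS21}. The journal version~\cite{WMS22} has the same bounds and leaves lower bounds for weighted systems open. For transition systems, exponential tree size is due to Figueira and Gorín~\cite{FG}.

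Martens and Groote~\cite{MG} compute Hennessy-Milner formulae of least depth in polynomial time. They also minimize the nesting of negations, which we do not, and show that minimizing the size of a single formula is NP-hard. For deterministic machines, Smetsers et al.~\cite{SMJ} find shortest separating words for all pairs of states in time $\CO(m\log n)$. We take from them the idea of building a splitting tree in order of depth. Refining in rounds while skipping a largest block goes back to Cardon and Crochemore~\cite{CC}. Section~\ref{sec:zip} combines these ideas with the generic Paige-Tarjan algorithm~\cite{PT,WDMS} and the modalities of~\cite{WMS21}.

Jacobs and Wißmann~\cite{JW} minimize coalgebras for arbitrary functors with $\CO(m\log n)$ applications of the functor. Their algorithm produces no formulae; our Lemma~\ref{lem:tree} is a variant of it that works in rounds. Schröder~\cite{Schroder} shows that polyadic modalities suffice for expressiveness, and that unary ones fail for the double powerset functor. Theorems~\ref{thm:general} and~\ref{thm:daglower} can be read as quantitative forms of these results.

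\section{Preliminaries}\label{sec:prelim}

We write $2=\{0,1\}$ and $3=\{0,1,2\}$, and $!\colon X\to1$ for the map to a singleton. The kernel of a map $f$ is $\ker f=\{(x,y)\mid f(x)=f(y)\}$. Logarithms are binary. Run times refer to a RAM with words of $\CO(\log n)$ bits, and we assume $n\ge2$.

\subsection{Coalgebra}

A \emph{coalgebra} for a set functor $F$ is a set $C$ of states with a map $c\colon C\to FC$~\cite{Rutten}. Examples are transition systems (the powerset functor $\Pow$, or its finite version $\Powf$), weighted systems (the functor $\R^{(-)}$ of finitely supported maps into $\R$), and Markov chains with deadlocks ($\Dist+1$, where $\Dist$ is the finite distribution functor). For a finite alphabet $A$, the labelled versions are coalgebras for $F^A=(F-)^A$. A \emph{morphism} $(C,c)\to(C',c')$ is a map $h$ with $c'\cdot h=Fh\cdot c$. States are \emph{behaviourally equivalent}, $x\sim y$, if some morphism identifies them.

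We fix a coalgebra $(C,c)$ with $n$ states and $N$ behavioural equivalence classes. As in~\cite{WMS21}, there is a \emph{transition} $x\to y$ if $c(x)$ is not in the image of $F(C\setminus\{y\})\to FC$. We write $\suc(x)=\{y\mid x\to y\}$ and $m=\sum_x|\suc(x)|$. Equivalence up to depth $k$ is defined by
\[
\sim_0\;=\;C\times C,\qquad \sim_{k+1}\;=\;\ker(Fq_k\cdot c),
\]
where $q_k\colon C\to C/{\sim_k}$ is the quotient map.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $f,f'\colon C\to Y$ agree on $\suc(x)$, then $Ff(c(x))=Ff'(c(x))$.
\item We have ${\sim}\subseteq{\sim_{k+1}}\subseteq{\sim_k}$, and if ${\sim_{k+1}}={\sim_k}$, then ${\sim_k}={\sim}$.
\item Let $x\not\sim_{k+1}y$, and let $h\colon C\to Y$ identify two states of $\suc(x)\cup\suc(y)$ only if they are $\sim_k$-equivalent. Then $Fh(c(x))\ne Fh(c(y))$.
\end{enumerate}
\end{lemma}

\subsection{Coalgebraic Logics}

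Formulae are built from $\top$ using $\neg$, $\wedge$ and modalities, which are interpreted by predicate liftings. The $r$-ary predicate liftings correspond to the subsets of $F(2^r)$~\cite{Schroder}, and we take this as the definition. For $\heartsuit\subseteq F(2^r)$ we put
\[
x\in\sem{\heartsuit(\phi_1,\dots,\phi_r)}\quad\text{iff}\quad Fh(c(x))\in\heartsuit,
\]
where the \emph{truth map} $h\colon C\to2^r$ of $(\phi_1,\dots,\phi_r)$ sends a state to its tuple of truth values. If $\heartsuit=\{t\}$, we write $\fmod t$ and speak of a \emph{test}. Our constructions need only tests and the closely related $F3$-modalities of~\cite{WMS21}. All lower bounds and optimality claims allow arbitrary modalities of arbitrary arity.

A formula $\phi$ \emph{distinguishes} two states if it holds at exactly one of them, and it is a \emph{certificate} of $X\subseteq C$ if $\sem\phi=X$. Its \emph{depth} is the nesting depth of modalities, and its \emph{tree size} is the number of nodes of its syntax tree. As in~\cite{WMS21}, we store sets of formulae in a dag whose nodes are labelled by $\top$, $\wedge$ or a modality, with negation as a flag on edges. The \emph{size} of the dag is the number of its nodes and edges.

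\begin{lemma}\label{lem:depth}
Formulae of depth at most $k$ do not distinguish $\sim_k$-equivalent states.
\end{lemma}

\section{Constructing Distinguishing Formulae}\label{sec:zip}

\subsection{Layered Splitting}

Both of our algorithms maintain a partition $P$ of $C$ together with a certificate for each block. Initially, the only block is $C$, with certificate $\top$. Let $T$ be a block with certificate $\gamma$, and let $\theta$ be a formula that is not constant on $T$. To \emph{split $T$ by $\theta$} is to replace it with the blocks $T\cap\sem\theta$ and $T\setminus\sem\theta$, with certificates $\gamma\wedge\theta$ and $\gamma\wedge\neg\theta$.

\begin{defn}
A \emph{layered splitting} is a sequence of splits that ends with $P=C/{\sim}$ and is divided into rounds $k=0,1,\dots$, where round $k$ leads from $C/{\sim_k}$ to $C/{\sim_{k+1}}$ and splits by formulae of depth at most $k+1$.
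\end{defn}

\begin{proposition}\label{prop:layered}
A layered splitting consists of $N-1$ splits, and its dag is depth-optimal. After $\CO(N)$ preprocessing, a distinguishing formula of least depth for two given inequivalent states can be located in constant time.
\end{proposition}

Every split adds two conjunction nodes. So it remains to find the formulae $\theta$ quickly and to keep them small.

\subsection{Algorithmic Construction of Certificates}

\begin{defn}[\cite{WDMS}]
A functor $F$ is \emph{zippable} if, for all sets $X$ and $Y$, the map
\[
\langle F(X+{!}),F({!}+Y)\rangle\colon F(X+Y)\to F(X+1)\times F(1+Y)
\]
is injective.
\end{defn}

The functors $\Pow$, $\R^{(-)}$ and $\Dist+1$ are zippable, while $\Powf\Powf$ is not. To cover labelled systems directly, we consider a coalgebra $c\colon C\to(FC)^A$ with components $c_a\colon C\to FC$. The setting of~\cite{WMS21} is $|A|=1$.

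For $S\subseteq B\subseteq C$, let $\chi_S^B\colon C\to3$ take the value $2$ on $S$, the value $1$ on $B\setminus S$, and $0$ elsewhere. For $a\in A$ and $t\in F3$, the \emph{$F3$-modality} $\fmod{a,t}$ is given by
\[
x\in\sem{\fmod{a,t}(\delta,\beta)}\quad\text{iff}\quad F\chi_{\sem\delta\cap\sem\beta}^{\sem\beta}(c_a(x))=t.
\]
Besides $P$, the algorithm keeps a coarser partition $Q$, whose blocks also have certificates. It differs from the algorithm of~\cite{WMS21} mainly in its schedule. The splitters of a round and their certificates are fixed when the round begins, and they remain in use even if $P$ has meanwhile become finer.

\begin{algorithm}\label{alg:zip}
The procedure $\Refine(S,B,\delta,\beta)$ does the following for each $a\in A$ and each block $T$ of $P$. It groups the states $x\in T$ by the value $t=F\chi_S^B(c_a(x))$, and splits off all groups but one, each by its formula $\fmod{a,t}(\delta,\beta)$.

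Start with $P=Q=\{C\}$ and certificates $\top$. Round $0$ calls $\Refine(C,C,\top,\top)$. Round $k\ge1$ has two steps.
\begin{enumerate}
\item[(A1)] If $P=Q$, stop. Otherwise, for each block of $Q$, list the blocks of $P$ that it contains, omitting one largest. For each listed set $S$, record its elements and its current certificate $\delta_S$.
\item[(A2)] For each listed $S$ in turn, let $B$ be the current block of $Q$ containing $S$, with certificate $\beta_B$. Replace $B$ in $Q$ with $S$ and $B\setminus S$, with certificates $\delta_S$ and $\beta_B\wedge\neg\delta_S$. Then call $\Refine(S,B,\delta_S,\beta_B)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:zip}
For zippable $F$, Algorithm~\ref{alg:zip} performs a layered splitting. Its dag is depth-optimal and has at most $4N-3$ nodes, each with at most two outgoing edges. Exactly $N-1$ of the nodes are modal.
\end{theorem}

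\begin{rem}
A linear bound by itself needs no new algorithm. The blocks arising in any partition refinement are pairwise nested or disjoint, so there are fewer than $2N$ of them. This count also gives dag size $\CO(N)$ for the algorithm of~\cite{WMS21}. The new schedule is what ensures optimal depth.
\end{rem}

\subsection{Complexity Analysis}

We use the input model of~\cite{WDMS,WMS21}.

\begin{defn}[\cite{WDMS}]\label{def:interface}
An \emph{encoding} presents each $t\in FC$ by $F!(t)\in F1$ and a finite bag of \emph{edges}, each with an edge label and a target in $C$. Let $\ell_S(t)$ be the bag of labels of the edges with target in $S$. A \emph{refinement interface} consists of weights $w(B,t)$ and two operations such that, for all $S\subseteq B\subseteq C$,
\begin{align*}
\mathsf{init}(F!(t),\ell_C(t))&=w(C,t),\\
\mathsf{update}(\ell_S(t),w(B,t))&=\big(w(S,t),\,F\chi_S^B(t),\,w(B\setminus S,t)\big).
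\end{align*}
It has \emph{factor} $p$ if both operations take time $\CO(p\cdot(1+|\ell|))$ on a bag $\ell$, and elements of $F3$ can be compared, in a fixed linear order, in time $\CO(p)$.
\end{defn}

The input lists pairs $(x,a)$ with the encodings of $c_a(x)$. It may fix a default element of $F\emptyset$, such as the empty set for $\Pow$, and omit the pairs for which $c_a(x)$ is this default. In the next theorem, $m$ counts the edges and the listed pairs, and the letters are numbers below $m$. For $|A|=1$, this changes the quantity $m+n$ of~\cite{WMS21} by at most a factor $2$.

\begin{theorem}\label{thm:ziptime}
If $F$ is zippable and has a refinement interface with factor $p$, then Algorithm~\ref{alg:zip} can be implemented in time $\CO((m+n)\log n\cdot p)$.
\end{theorem}

\section{Non-Zippable Functors}\label{sec:general}

Now let $F$ be any set functor. We access $(C,c)$ as in~\cite{JW}. The sets $\suc(x)$ are given, and an \emph{evaluation} computes a canonical string for $Ff(c(x))$, where $x$ is a state and $f$ is a word-valued map, given by a table on $\suc(x)$. Let $\tau$ bound the time of an evaluation. Since an evaluation reads this table, we assume $\tau>|\suc(x)|$ for all $x$.

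\begin{theorem}\label{thm:general}
Every finite coalgebra for a set functor has a layered splitting by tests whose dag has size $\CO(n\log(2+m/n))$. This dag is depth-optimal, and it can be computed deterministically in time $\CO(\tau\cdot(m+n)\log n)$. The constants do not depend on the functor.
\end{theorem}

By Lemma~\ref{lem:basic}(3), two states with at most $d$ successors can be distinguished by a test whose arguments tell these successors apart. For this, $\CO(\log d)$ arguments suffice. However, building the arguments afresh for each test would cost about $d$ nodes, and giving all classes global binary names would cost about $\log n$ nodes per split. We avoid both costs by sharing short codes between the tests.

\subsection{The Refinement Tree}

The \emph{refinement tree} has root $C$. If a $\sim_k$-class $T$ is not a $\sim_{k+1}$-class, then $T$ \emph{splits in round $k$}, and its children are the $\sim_{k+1}$-classes that it contains. We give every node a \emph{name}, round by round. The root has name $0$. When $T$ splits, a largest child inherits its name, and the other children receive the next unused numbers. The $\sim_k$-classes thus have the names $0,\dots,N_k-1$, where $N_k=|C/{\sim_k}|$.

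\begin{lemma}\label{lem:tree}
The refinement tree and the names can be computed in time $\CO(\tau\cdot(m+n)\log n)$.
\end{lemma}

Order the states linearly by increasing $|\suc(x)|$, breaking ties arbitrarily. The \emph{representative} of a node is its least element. For an inner node $T$, let $x_1<\dots<x_s$ be the representatives of its children, and put
\[
s_T=s,\qquad e_j=|\suc(x_j)|+1,\qquad E_T=e_1+\dots+e_s.
\]
We have $E_T\le2(e_2+\dots+e_s)$. Moreover, a state occurs among $x_2,\dots,x_s$ for at most one $T$, namely the parent of the topmost node that it represents. Since the tree has $N$ leaves, we obtain
\begin{equation}\label{eq:sums}
\textstyle\sum_Ts_T\le2n\qquad\text{and}\qquad\sum_TE_T\le2(m+n).
\end{equation}

\subsection{Codes and Tests}

Let $T$ split in round $k$. A \emph{code for $T$} is a tuple of at most $12\log E_T$ formulae of depth at most $k$ whose truth map identifies two states of $\bigcup_j\suc(x_j)$ only if they are $\sim_k$-equivalent.

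\begin{lemma}\label{lem:codes}
In the course of a layered splitting, one can construct a code for every inner node $T$, using only the certificates from the rounds before $T$ splits. Altogether, this adds $\CO(n+\sum_T\log E_T)$ to the size of the dag and takes time $\CO((m+n)\log n)$.
\end{lemma}

The proof hashes the name of a class to $\CO(\log E_T)$ bits. It maintains formulae for hashes of all lengths at once, updating longer hashes less often, at constant amortized cost per name.

Using the code directly in each of the $s_T-1$ tests is still too expensive if $T$ has many children of small degree. In that case we compress it further by linear maps.

\begin{lemma}\label{lem:tests}
Let $T$ split in round $k$. Given a code for $T$, one can split $T$ into its children by tests of depth at most $k+1$. This adds $\CO(s_T\log(2E_T/s_T))$ to the size of the dag and takes time $\CO(\tau E_T\log n)$.
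\end{lemma}

Theorem~\ref{thm:general} follows by summing these bounds with the help of~\eqref{eq:sums}.

\begin{rem}
As in~\cite{WMS21}, a modality counts as one symbol. Little is hidden by this convention. The $N-1$ tests have labels of the form $Fh(c(x))$, and the proof of Lemma~\ref{lem:tests} uses a different state $x$ for each. So all labels together consist of at most one image of each entry of the input.
\end{rem}

\section{Domain-Specific Certificates}\label{sec:domain}

Each modality $\fmod{a,t}$ concerns a single letter, so its translation into a customary logic does not grow with the alphabet. Put $\psi_0=\neg\beta$, $\psi_1=\beta\wedge\neg\delta$ and $\psi_2=\beta\wedge\delta$. For labelled transition systems ($F=\Pow$), we have the equivalence
\[
\fmod{a,t}(\delta,\beta)\;\equiv\;\textstyle\bigwedge_{i\in t}\langle a\rangle\psi_i\wedge\bigwedge_{i\in3\setminus t}\neg\langle a\rangle\psi_i
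\]
in Hennessy-Milner logic. For labelled Markov chains ($F=\Dist+1$), let $\langle a\rangle_u\phi$ say that $a$ is enabled and leads to $\phi$ with probability at least $u$~\cite{DEP}. Then
\[
\fmod{a,t}(\delta,\beta)\;\equiv\;\textstyle\bigwedge_{i\in3}\langle a\rangle_{t(i)}\psi_i\quad(t\in\Dist3),\qquad
\fmod{a,*}(\delta,\beta)\;\equiv\;\neg\langle a\rangle_1\top,
\]
where $*$ is the element of the summand $1$. The three inequalities force equalities because both sides sum to $1$.

\begin{corollary}\label{cor:domain}
For a labelled transition system with $n$ states, $m$ labelled transitions and $N$ bisimilarity classes, a depth-optimal dag of Hennessy-Milner formulae of size $\CO(N)$ can be computed in time $\CO((m+n)\log n)$. The same holds for labelled Markov chains and the logic with $\top$, $\neg$, $\wedge$ and $\langle a\rangle_u$, assuming unit-cost arithmetic.
\end{corollary}

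For labelled Markov chains, the bound in~\cite{WMS21} is $\CO(|A|\cdot m\log n)$ for both time and size.

\section{Worst Case Size of Certificates}\label{sec:lower}

\subsection{Dag Size}

A node and its negation define at most two sets of states, so certificates for $N$ classes always need at least $N/2$ nodes. Theorem~\ref{thm:zip} is therefore optimal up to a constant factor on every input. Its count of modal nodes is exact in the worst case. Indeed, in a transition system that is a path on $N$ states, the first two states are $\sim_{N-2}$-equivalent, so $N-1$ nested modalities are needed to distinguish them.

Without zippability, Theorem~\ref{thm:general} is optimal in the worst case.

\begin{theorem}\label{thm:daglower}
For all $n\ge8$ and $n\le m\le n^2$, there is a $\Powf\Powf$-coalgebra with at most $n$ states and $m$ transitions that has two inequivalent states for which every distinguishing formula has dag size $\Omega(n\log(2+m/n))$.
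\end{theorem}

The proof rests on the following observation. For a finite set $Z$, let
\[
t_Z=\{Z\setminus\{z\}\mid z\in Z\}\qquad\text{and}\qquad t'_Z=t_Z\cup\{Z\}.
\]
Then $\Powf\Powf h$ separates $t_Z$ from $t_Z'$ exactly when $h$ is injective on $Z$. So a modality that sees the difference has arity at least $\log|Z|$, and we chain $\Omega(n)$ such situations.

\subsection{Tree Size}

For $k\in\N$, we define a weighted system with layers $X_0,Y_0,X_1,\dots,Y_{k-1},X_k$. The layer $X_l$ has three states $x_l^0,x_l^1,x_l^2$. The layer $Y_l$ has six states $y_l^\pi$, one for each permutation $\pi$ of $\{0,1,2\}$. The state $x_0^0$ is a deadlock, $x_0^1$ moves to $x_0^0$ with weight $1$, and $x_0^2$ has a loop of weight $1$. The remaining weights are
\[
c(y_l^\pi)(x_l^i)=\frac{\pi(i)}3,\qquad
c(x_{l+1}^j)(y_l^\pi)=\begin{cases}j/6&\text{if $\pi$ is even,}\\(2-j)/6&\text{if $\pi$ is odd.}\end{cases}
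\]
At every state except the deadlock, the weights sum to $1$. So this is a coalgebra both for $\R^{(-)}$ and for $\Dist+1$. It has $n=9k+3$ states, each with at most six successors.

The even and the odd permutations have the same distribution in each single coordinate, like a switching component in discrete tomography. Consequently, a single formula about $X_l$ is of no use for distinguishing states in $X_{l+1}$.

\begin{theorem}\label{thm:tree}
The three states of $X_k$ are pairwise inequivalent. Every formula that distinguishes two of them, and hence every certificate for the class of one of them, has tree size at least $2^k=2^{(n-3)/9}$.
\end{theorem}

This answers the open problem of~\cite{WMS21} in the negative. Unfolding the dag of Theorem~\ref{thm:zip} gives a matching upper bound, so the worst-case tree size is $2^{\Theta(n)}$. Multiplying all weights by $6$ gives the same result for graded modal logic on multigraphs.

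\section{Conclusions and Further Work}

The optimal dag size of certificates is $\Theta(N)$ for zippable functors, and $\Theta(n\log(2+m/n))$ in the worst case over all set functors. In both cases it can be attained together with least modal depth. Sharing of subformulae is indispensable for weighted and probabilistic systems, as it is for transition systems.

We have not shown that the run times are optimal. Partition refinement algorithms cannot avoid the factor $\log n$~\cite{BBG,GMV}, but this does not exclude faster algorithms of a different kind. Some dependence on the cost of the functor is unavoidable in Theorem~\ref{thm:general}. It would be useful to know for which non-zippable functors an incremental interface can replace the factor $\tau$ by a constant.

\appendix
\section{Appendix: Omitted Proofs}

\subsection*{Details for Section~\ref{sec:prelim} (Preliminaries)}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
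(1) If $y\notin\suc(x)$, then $c(x)=Fi(t)$ for some $t$, where $i\colon C\setminus\{y\}\to C$ is the inclusion. So $Ff(c(x))=F(f\cdot i)(t)$ does not depend on $f(y)$. Change $f$ into $f'$ one point at a time.

(2) We have ${\sim_1}\subseteq{\sim_0}$. If ${\sim_k}\subseteq{\sim_{k-1}}$, then $q_{k-1}$ factors through $q_k$, so ${\sim_{k+1}}\subseteq{\sim_k}$. Next, let $h\colon(C,c)\to(C',c')$ be a morphism with $\ker h\subseteq{\sim_k}$. Then $q_k=g\cdot h$ for some $g$, and $Fq_k\cdot c=Fg\cdot c'\cdot h$ shows that $\ker h\subseteq{\sim_{k+1}}$. By induction, ${\sim}\subseteq{\sim_k}$ for all $k$. Finally, if ${\sim_{k+1}}={\sim_k}$, then $Fq_k\cdot c$ factors through $q_k$. So $q_k$ is a morphism, and ${\sim_k}\subseteq{\sim}$.

(3) Choose $g\colon Y\to C/{\sim_k}$ such that $g\cdot h$ agrees with $q_k$ on $\suc(x)\cup\suc(y)$. By~(1), $Fg$ maps $Fh(c(x))$ and $Fh(c(y))$ to the distinct elements $Fq_k(c(x))$ and $Fq_k(c(y))$.
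\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:depth}]
Formulae of depth $0$ are constant. If the arguments of a modality have depth at most $k$, then by induction their truth map $h$ factors through $q_k$. So $Fh\cdot c$ is constant on $\sim_{k+1}$-classes. Boolean connectives preserve the claim.
\end{proof}

\subsection*{Details for Section~\ref{sec:zip} (Constructing Distinguishing Formulae)}

\begin{proof}[Proof of Proposition~\ref{prop:layered}]
Each split adds one block and keeps the certificates correct. A block created in round $k$ has a certificate of depth at most $k+1$. It is a nonempty proper subset of a $\sim_k$-class, so by Lemma~\ref{lem:depth} it has no certificate of depth at most $k$.

The splits form a binary tree whose leaves are the classes. Let $x\not\sim y$, and let the split at the nearest common ancestor of their classes belong to round $k$. Its formula distinguishes $x$ and $y$ and has depth at most $k+1$. Since $x\sim_ky$, no smaller depth is possible. Nearest common ancestors can be found in constant time after linear preprocessing~\cite{HT}.
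\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zip}]
Let $q$ be the quotient map of $Q$. We claim that after each call of $\Refine$, the partition $P$ is given by $\bigcap_a\ker(Fq\cdot c_a)$. In round $0$ this holds because the constant maps $q$ and $\chi_C^C$ factor through each other.

Suppose that $Q'$, with quotient map $q'$, arises from $Q$ by dividing $B$ into $S$ and $B\setminus S$. Write $Q'=X+Y$ with $X=\{S,B\setminus S\}$. Up to bijections of their codomains, the maps $(X+{!})\cdot q'$ and $({!}+Y)\cdot q'$ are $\chi_S^B$ and $q$. So zippability gives
\[
\ker Fq'=\ker F\chi_S^B\cap\ker Fq,
\]
as in~\cite{WDMS}. The call of $\Refine$ intersects $P$ with all the kernels $\ker(F\chi_S^B\cdot c_a)$, which proves the claim.

It follows by induction that round $k\ge1$ starts with $Q=C/{\sim_{k-1}}$ and $P=C/{\sim_k}$, and that all certificates then have depth at most $k$. Indeed, step (A2) turns $Q$ into $C/{\sim_k}$, and hence $P$ into $C/{\sim_{k+1}}$. The formulae $\delta_S$ were recorded at the start of the round, and each $\beta_B$ is a Boolean combination of formulae present at that time. So all formulae used for splitting have depth at most $k+1$. By Lemma~\ref{lem:basic}(2), the algorithm stops with $P=Q=C/{\sim}$.

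Besides $\top$, the dag has one modal node and two conjunctions for each of the $N-1$ splits of $P$, and one conjunction for each of the $N-1$ divisions of a block of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ziptime}]
The data structures follow~\cite{PT,Valmari,WDMS}. We store $P$ and $Q$ so that a set $U$ can be moved out of its block in time $\CO(|U|)$. Each state has a list of its incoming edges. Whenever $c_a(x)$ has an edge into a block $B$ of $Q$, a cell holds $w(B,c_a(x))$, and all such edges point to this cell. The first cells are filled by $\mathsf{init}$.

\emph{One call of $\Refine$ in a round $k\ge1$.} If $t$ has no edge into $S$, then $\ell_S(t)=\ell_\emptyset(t)$, so Definition~\ref{def:interface} gives
\begin{equation}\label{eq:noedge}
F\chi_S^B(t)=F\chi_\emptyset^B(t)\qquad\text{and}\qquad w(B\setminus S,t)=w(B,t).
\end{equation}
The first equation also holds for the default element, which comes from $F\emptyset$. The map $\chi_\emptyset^B$ factors through the quotient map of $Q$ before $B$ is divided. Hence $F\chi_\emptyset^B\cdot c_a$ is constant on each block of $P$; we call this constant the \emph{base value} of the block.

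Distribute the edges into $S$ to buckets by letter and then by source, reusing the same arrays in all calls. For each letter $a$ that occurs, \emph{mark} the sources $x$ of these $a$-edges. One call of $\mathsf{update}$ per marked state yields its value $F\chi_S^B(c_a(x))$ and two weights. We put the weight for $B\setminus S$ into the old cell, and the weight for $S$ into a new cell, to which we redirect the edges into $S$. By~\eqref{eq:noedge}, all other cells remain correct, and every unmarked state has the base value. In particular, blocks without marked states are not split.

For a block $T$ with a marked state, obtain the base value by applying $\mathsf{update}$ to the empty bag and the old weight of that state. Unmark the states that have the base value, and group the others by value. Split off these groups, keeping one if they exhaust $T$. Apart from the grouping, the call takes time $\CO(p)$ per state of $S$ and per edge into $S$.

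\emph{Round $0$.} We proceed in the same way. The marked states for $a$ are those with $(x,a)$ listed, and the base value is that of the default element, if there is one. Apart from the grouping, this takes time $\CO((m+n)\cdot p)$.

\emph{Total time.} During each round, we collect the new blocks of $P$ according to the block from which they descend. Step (A1) of the next round then takes time linear in the total size of the listed sets. In step (A2), the block $B$ still contains the omitted largest block, so $|S|\le|B|/2$. Hence each state lies in at most $\log n$ listed sets, and everything except the grouping takes time $\CO((m+n)\log n\cdot p)$.

Dividing $r$ items into groups of sizes $r_1,r_2,\dots$ takes $\CO(\sum_jr_j(1+\log(r/r_j)))$ comparisons~\cite{MS}. To see this, partition three ways around the median and recurse: a group of size $r_j$ reaches recursion depth $i$ only if $r_j\le r/2^i$. In our case $r\le|T|$, and each group becomes a block of $P$. So a state that passes from $T$ to a block $T'$ pays for $\CO(1+\log(|T|/|T'|))$ comparisons. The constant terms are bounded by the number of markings. The logarithms telescope to at most $\log n$ per state.
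\end{proof}

\subsection*{Details for Section~\ref{sec:general} (Non-Zippable Functors)}

The results of evaluations are strings, which can be grouped by equality in time linear in their total length~\cite{CP}. The parity and the leading bit of a word can be found in constant time using tables of size $\CO(n)$.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $\nu_k(x)\in\{0,\dots,n-1\}$ be the name of the $\sim_k$-class of $x$, so that ${\sim_{k+1}}=\ker(F\nu_k\cdot c)$. We keep $\nu_k$ in an array. In round $0$, all states are \emph{dirty}. In round $k\ge1$, a state is dirty if one of its successors was renamed in round $k-1$, and \emph{clean} otherwise. For clean states $x\sim_ky$, Lemma~\ref{lem:basic}(1) gives
\[
F\nu_k(c(x))=F\nu_{k-1}(c(x))=F\nu_{k-1}(c(y))=F\nu_k(c(y)).
\]
So a block without dirty states does not split. In any other block, it suffices to evaluate the dirty states and one clean state, if there is one. This determines the children and their sizes. After all evaluations of the round, we rename the states outside a largest child of each block. We stop after a round without renamings.

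A round takes time $\CO(\tau)$ per dirty state and $\CO(1)$ per renamed state and per transition into a renamed state. A renaming at least halves the block of a state, so each state is renamed at most $\log n$ times. In total there are thus at most $n+m\log n$ dirty states.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:codes}]
Let $S_i$ be the node of the refinement tree that first receives the name $i$, and let $\sigma_i$ be its certificate. For $i<N_k$, the formula $\sigma_i$ is available at the start of round $k$ and has depth at most $k$. For an interval $I$ of names, let $\nu_I(x)$ be the largest $i\in I$ with $x\in S_i$, if there is one. Then $\nu_{[0,N_k)}(x)$ is the name of the $\sim_k$-class of $x$.

\medskip\noindent\emph{Step 1: Registers.}
Let $g$ map names to strings of $b$ bits. A \emph{register} for $(I,g)$ is a tuple $(\varepsilon;\psi_1,\dots,\psi_b)$ of Boolean combinations of the $\sigma_i$ with $i\in I$, with the following meaning. The formula $\varepsilon$ holds at $x$ iff $\nu_I(x)$ is defined. The formula $\psi_r$ holds at $x$ iff $\nu_I(x)$ is defined and bit $r$ of $g(\nu_I(x))$ is $1$. For empty $I$, all entries are $\neg\top$. We use two operations, each of cost $\CO(b+1)$ for a result with $b$ bits.
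\begin{itemize}
\item \emph{Concatenation.} If $I'$ directly follows $I$, then registers for $(I,g)$ and $(I',g)$ yield one for $(I\cup I',g)$, with entries $\varepsilon\vee\varepsilon'$ and $\psi'_r\vee(\neg\varepsilon'\wedge\psi_r)$.
\item \emph{Padding.} If on $I$ the map $g'$ consists of $g$ and some constant bits, then a register for $(I,g)$ yields one for $(I,g')$. We use $\varepsilon$ for a constant $1$ and $\neg\top$ for a constant $0$.
\end{itemize}

Put $W_{-1}=1$ and $W_j=2^{2^j}$ for $j\ge0$. A \emph{$j$-window} is an interval $[aW_j,(a+1)W_j)$ with $a\in\N$. For $j\ge0$, a \emph{$j$-segment} is a nonempty initial part of a $j$-window that is a union of $(j-1)$-windows. Let $f_j(i)$ be $i\bmod W_j$, written with $2^j$ bits, and let $f_{-1}(i)$ be the empty string. For $j\ge0$, put
\[
g_j(i)=\big(f_j(i),\,\rho_j(\lfloor i/W_j\rfloor)\big),
\]
where $\rho_j$ assigns to each $j$-window a string of $2^j$ bits, to be chosen in Step~4. On a $(j-1)$-window, $f_j$ is $f_{j-1}$ with constant bits added. On a $j$-window, $g_j$ is $f_j$ with constant bits added.

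\medskip\noindent\emph{Step 2: Shared registers.}
The formula $\sigma_i$ alone is a register for $(\{i\},f_{-1})$. For $j\ge0$, we build the following registers as soon as their $\sigma_i$ are available.
\begin{enumerate}
\item[(a)] One for $(I,f_j)$, for each $j$-segment $I\subseteq[0,N)$. Pad the register of the last $(j-1)$-window of $I$, and concatenate it with that of the remainder of $I$, which is a $j$-segment or empty.
\item[(b)] One for $([0,v),g_j)$, for each positive multiple $v\le N$ of $W_j$. Pad the register from (a) of the last $j$-window, and concatenate it with that for $([0,v-W_j),g_j)$.
\end{enumerate}
Each of these costs $\CO(2^j)$. A $j$-segment is determined by its right end, which is a positive multiple of $W_{j-1}$. So the total cost is $\CO(N\sum_{j\ge0}2^j/W_{j-1})=\CO(N)$.

\medskip\noindent\emph{Step 3: The register of a node.}
Let $T$ split in round $k$. Its \emph{level} is the least $J$ with $W_J\ge E_T^3$. Since $E_T\ge2$, we have $J\ge1$ and $W_J=W_{J-1}^2<E_T^6$, so $2^J\le6\log E_T$.

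Put $v=N_k$ and $v_j=W_j\lfloor v/W_j\rfloor$, so that $v_{-1}=v$. The interval $[v_j,v_{j-1})$ is a $j$-segment or empty, and $[v_{j-1},v)$ lies within a $(j-1)$-window. For $j=0,\dots,J$ in turn, we obtain a register for $([v_j,v),f_j)$ by padding the one for $([v_{j-1},v),f_{j-1})$ and concatenating it with one from (a). We then pad the last result to $g_J$ and concatenate it with the register for $([0,v_J),g_J)$ from (b). The cost is $\CO(\sum_{j\le J}2^j)=\CO(\log E_T)$.

This yields $2^{J+1}\le12\log E_T$ formulae of depth at most $k$, whose truth map sends $x$ to $g_J(\nu_{[0,v)}(x))$. Let $Z_T$ be the set of names of the $\sim_k$-classes that meet $\bigcup_j\suc(x_j)$; then $|Z_T|\le E_T$. If $g_J$ is injective on $Z_T$, we have a code for $T$.

Otherwise we call $T$ \emph{exceptional} and construct a code directly. Number the classes in $Z_T$ in binary, and let the $r$th formula be the disjunction of the certificates of those classes whose number has bit $r$ set. This costs $\CO(E_T\log E_T)$.

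\medskip\noindent\emph{Step 4: Choice of $\rho_J$.}
The sets $Z_T$ depend only on the refinement tree and the names, so we compute them beforehand by replaying the renamings. Suppose that there are $u$ nodes of level $J$. A \emph{conflict} consists of such a node $T$ and two names in $Z_T$ that lie in different $J$-windows and whose $\rho_J$-strings agree in all bits chosen so far. Initially there are at most $\sum_TE_T^2\le uW_J^{2/3}$ conflicts.

We choose the $2^J$ bit positions one after another. For each position, we go through the windows in increasing order. Each window receives the bit that removes at least half of its conflicts with earlier windows. Every position thus at least halves the number of conflicts, and at most $uW_J^{-1/3}$ conflicts remain at the end.

Distinct names in the same window have different $f_J$-values, so every exceptional node has a remaining conflict. The exceptional nodes of level $J$ therefore cost
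\[
\CO\big(uW_J^{-1/3}\cdot W_J^{1/3}\,2^J\big)=\CO(u\,2^J)
\]
in total, which is $\CO(\log E_T)$ for each node $T$ of that level. This proves the size bound.

\medskip\noindent\emph{Run time.}
In Step~4, keep two counters for each $T$ and each $\rho_J$-prefix occurring in $Z_T$. They count the names from earlier windows that received the bit $0$ and the bit $1$, respectively. One position then takes time linear in the sum of the $|Z_T|$ over the nodes of level $J$. Since $2^J=\CO(\log n)$, Step~4 takes time $\CO((m+n)\log n)$ by~\eqref{eq:sums}. Checking injectivity, tabulating the truth map on $\bigcup_j\suc(x_j)$, and treating an exceptional node take time $\CO(E_T\log E_T)$ per node. The rest is linear in the size of the output.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
Write $s=s_T$ and $E=E_T$. Let the code have length $L\le12\log E$ and truth map $h\colon C\to\Ft^L$. Tests of depth at most $k+1$ are constant on the children of $T$, so it suffices to separate the representatives $x_1,\dots,x_s$. A \emph{group} is the set of representatives in a current block.

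To \emph{apply} a tuple $\Psi$ of formulae with truth map $h'$, we evaluate $Fh'(c(x))$ for all $x$ in groups with more than one element, and divide each group according to the values. We keep the part containing the least state, and split off each other part by the test $\fmod{Fh'(c(x))}(\Psi)$, where $x$ is the least state of that part. From then on, $x$ is the least state of its block, so it never labels another test.

If $E\ge s^2$, we apply the code itself. By Lemma~\ref{lem:basic}(3), this separates all representatives. The cost is $\CO(sL)$, and $L\le24\log(E/s)$. So assume $E<s^2$, whence $L=\CO(\log s)$.

We work in stages $b=0,\dots,\lceil\log E\rceil$. In stage $b$, a representative $x_j$ is \emph{small} if $e_j\le2^b$. We apply tuples with truth maps $M\cdot h$, for linear maps $M\colon\Ft^L\to\Ft^{4b+4}$, until no group contains two small states. Such a tuple consists of exclusive disjunctions of formulae of the code and costs $\CO((b+1)L)$. In the last stage all representatives are small, so all are separated in the end.

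\medskip\noindent\emph{Choice of a linear form.}
Given a list of nonzero vectors in $\Ft^L$ with positive weights, we can find a linear form that is nonzero on vectors of at least half the total weight. Sort the vectors into buckets by their last nonzero coordinate, and choose the coefficients in increasing order. For the vectors in bucket $r$, the value of the form is determined by the first $r$ coefficients, and it flips with the $r$th. So one of the two choices covers at least half the weight of that bucket. The time is linear in the length of the list, plus $\CO(L)$.

\medskip\noindent\emph{Choice of $M$.}
Let a group $G$ contain $r_G$ small states, and let $\Pi=\sum_G\binom{r_G}2$. In each group, match the small states into $\lfloor r_G/2\rfloor$ disjoint pairs, each of weight $r_G$. The total weight $\omega$ of the matched pairs is at least $\Pi$. For every matched pair $\{x,y\}$, list the nonzero vectors $h(z)+h(z')$ with $z,z'\in\suc(x)\cup\suc(y)$, each with the weight of the pair. There are fewer than $2^{2b+1}$ vectors per pair.

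Now repeat the following $2b+2$ times. Choose one form that is nonzero on at least half of the list by weight, and one that is nonzero on at least half by number. Delete the vectors on which either is nonzero. The $4b+4$ forms constitute $M$.

The remaining vectors have total weight less than $\omega/2$. So matched pairs of total weight at least $\omega/2$ have no remaining vector. On the successors of such a pair, $M\cdot h$ has the same kernel as $h$, so the pair is separated by Lemma~\ref{lem:basic}(3).

Suppose that $u_G$ matched pairs in $G$ are separated. Then every part of $G$ contains at most $r_G-u_G$ small states, so at least $r_Gu_G/2$ pairs of small states of $G$ are separated. As $\sum_Gr_Gu_G\ge\omega/2$, the number $\Pi$ drops by at least a quarter. Hence each stage needs $\CO(\log s)$ tuples, and all tuples together cost $\CO(\log^4s)=\CO(s)$.

\medskip\noindent\emph{Size of the tests.}
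Let $H_b$ be the number of $j$ with $e_j>2^{b-1}$. At the start of stage $b$, no group contains two of the other $s-H_b$ representatives. So at most $H_b$ splits remain to be done. A test in stage $b$ has $4(b+1)$ arguments, so the total number of arguments is at most
\[
4\sum_{b\ge0}H_b=4\sum_j\big(1+\lceil\log e_j\rceil\big)\le4s\big(2+\log(E/s)\big),
\]
by concavity of the logarithm.

\medskip\noindent\emph{Run time.}
In stage $b$, at most $2H_b$ states lie in groups with more than one element. The list of vectors has length $\CO(4^bH_b)$ and shrinks geometrically. If $H_b>0$, then $2^b<2\tau$. So choosing $M$, tabulating $M\cdot h$ on the relevant successors, and evaluating take time $\CO(\tau2^bH_b+(b+1)L)$ per tuple. Since $\sum_b2^bH_b=\CO(E)$, the total is $\CO(\tau E\log s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
First compute the refinement tree by Lemma~\ref{lem:tree}, and the representatives from the leaves upwards. Then, for $k=0,1,\dots$, treat the nodes that split in round $k$ by Lemmas~\ref{lem:codes} and~\ref{lem:tests}. This is a layered splitting, so its dag is depth-optimal by Proposition~\ref{prop:layered}. The time bound follows from~\eqref{eq:sums}.

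Since $\log E_T\le s_T\log(2E_T/s_T)$, the size is $\CO(n+\sum_Ts_T\log(2E_T/s_T))$. Put $K=2+m/n$. The inequality $\log u\le u$ gives $\log(2E_T/s_T)\le\log(2K)+E_T/(s_TK)$. So by~\eqref{eq:sums},
\[
\sum_Ts_T\log(2E_T/s_T)\le2n\log(2K)+\frac{2(m+n)}K\le2n\log(2K)+2n.\qedhere
\]
\end{proof}

\subsection*{Details for Section~\ref{sec:domain} (Domain-Specific Certificates)}

\begin{proof}[Proof of Corollary~\ref{cor:domain}]
Both functors are zippable, since a subset of $X+Y$, or a distribution on it, is determined by its restrictions to $X$ and $Y$. They have refinement interfaces with factor $1$. For $\Pow$, take $w(B,t)=(|t\cap B|,|t\setminus B|)$. For $\Dist+1$, label the edges by probabilities and take $w(B,\mu)=\mu(B)$ and $w(B,*)=*$. With the defaults $\emptyset$ and $*$, every listed pair has an edge. Now apply Theorems~\ref{thm:zip} and~\ref{thm:ziptime}. The translations replace each modal node by $\CO(1)$ nodes, preserve extensions, and do not increase the depth.
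\end{proof}

\subsection*{Details for Section~\ref{sec:lower} (Worst Case Size of Certificates)}

\begin{proof}[Proof of Theorem~\ref{thm:daglower}]
Let $F=\Powf\Powf$. If $h$ is injective on $Z$, then $h[Z]$ is larger than every set in $Fh(t_Z)$, so $Fh(t_Z)\ne Fh(t'_Z)$. If $h(z)=h(z')$ for distinct $z,z'\in Z$, then $h[Z]=h[Z\setminus\{z\}]$, so $Fh(t_Z)=Fh(t'_Z)$.

Put $d=\max(2,\lfloor m/(2n)\rfloor)$ and $k=\lfloor n/8\rfloor$. Take states $b_1,\dots,b_d$ with $c(b_1)=\emptyset$ and $c(b_{j+1})=\{\{b_j\}\}$, and put $x_0=b_{d-1}$ and $y_0=b_d$. For $0\le i<k$, add states $x_{i+1}$ and $y_{i+1}$ with
\[
c(x_{i+1})=t_{Z_i},\qquad c(y_{i+1})=t'_{Z_i},\qquad\text{where }Z_i=\{b_1,\dots,b_{d-2},x_i,y_i\}.
\]
There are $d+2k\le n$ states and $d-1+2kd\le m$ transitions.

A morphism $h$ satisfies $\suc(h(x))=h[\suc(x)]$, so it preserves the length of the longest path from a state. This length is $j-1$ for $b_j$, and $d-1+i$ for $x_i$ and $y_i$ with $i\ge1$. Hence $x_0\not\sim y_0$. Moreover, if $x_i\not\sim y_i$, then every morphism is injective on $Z_i$, and so $x_{i+1}\not\sim y_{i+1}$. Thus $x_k\not\sim y_k$.

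A formula that distinguishes $x_{i+1}$ and $y_{i+1}$ is a Boolean combination of $\top$ and modal formulae, one of which distinguishes these states. The truth map of its arguments must be injective on $Z_i$. So it has at least $\log d$ arguments, and one of them distinguishes $x_i$ and $y_i$. By induction, the dag of any formula distinguishing $x_k$ and $y_k$ has a path through $k$ modal nodes, each with at least $\log d$ outgoing edges. Its size is at least $k\log d=\Omega(n\log(2+m/n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Equivalent states give the same weight to each class. The state $x_0^0$ differs from the other two states of $X_0$ in its total weight, and these two differ in the weight that they give to the class of $x_0^0$. Suppose that the states of $X_l$ are pairwise inequivalent. Then $y_l^\pi$ gives weight $\pi(i)/3$ to the class of $x_l^i$, so the states of $Y_l$ are pairwise inequivalent. Hence $x_{l+1}^j$ gives weight $j/6$ to the class of $y_l^{\mathrm{id}}$, so the states of $X_{l+1}$ are pairwise inequivalent.

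We show by induction on $l$ that every formula that is not constant on $X_l$ has tree size at least $2^l$. This is clear for $l=0$. Let $\phi$ be non-constant on $X_{l+1}$. It is a Boolean combination of $\top$ and modal formulae, which we call \emph{outer}. Their arguments are in turn Boolean combinations of $\top$ and modal formulae, which we call \emph{inner}. The occurrences of arguments of inner formulae are disjoint subtrees of $\phi$. So it suffices to show that at least two of them are non-constant on $X_l$.

Suppose that at most one is. A non-constant predicate on a three-element set singles out one element. So there is an $i$ such that all arguments of inner formulae are constant on $X_l\setminus\{x_l^i\}$. Let $h$ be the truth map of the arguments of an inner formula. Then $Fh(c(y_l^\pi))$ puts weight $\pi(i)/3$ on $h(x_l^i)$ and weight $1-\pi(i)/3$ on the common value of $h$ at the other two states. Hence the truth value of every inner formula at $y_l^\pi$ depends only on $\pi(i)$.

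Now let $h'$ be the truth map of the arguments of an outer formula. We have shown that $h'(y_l^\pi)$ depends only on $\pi(i)$. For each $a\in\{0,1,2\}$, exactly two permutations satisfy $\pi(i)=a$, one even and one odd. The state $x_{l+1}^j$ gives the two corresponding states total weight
\[
\frac j6+\frac{2-j}6=\frac13,
\]
which is independent of $j$. So $Fh'(c(x_{l+1}^j))$ is independent of $j$. Thus every outer formula is constant on $X_{l+1}$, and so is $\phi$, a contradiction.
\end{proof}

\end{document}
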